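\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Weakly K\"ahler metrics of constant holomorphic curvature]{The local classification of weakly K\"ahler Finsler metrics of constant holomorphic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic problem of complex Finsler geometry asks for all weakly K\"ahler metrics of constant holomorphic curvature.

We solve this problem locally for strongly convex real-analytic metrics, in every dimension, for every value of the curvature, and with no symmetry assumption. The germs are in bijection with an explicit space of convergent series, and each germ is obtained from the Kobayashi metrics of its own small geodesic balls by continuation in the curvature. In positive curvature, analyticity is automatic. We also show that Lempert's theorem has no converse: there is a complete contractible weakly K\"ahler manifold of constant holomorphic curvature $-4$ whose Kobayashi and Carath\'eodory metrics differ.
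\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler metric of constant holomorphic sectional curvature is locally determined by that constant. In complex Finsler geometry, Abate and Patrizio \cite{AP} distinguished strongly K\"ahler, K\"ahler and weakly K\"ahler metrics. The first two classes coincide \cite{CS}, and their space forms are now known. Ge and Zhou \cite{GZ} proved that K\"ahler Finsler metrics are Berwald, and that the complete simply connected ones of constant holomorphic curvature are the ball, the complex Minkowski spaces and $\C P^n$. See also \cite{AP3,XZ2}, and \cite{LLQ} for local rigidity.

The weakly K\"ahler class is much larger. By Lempert's theory \cite{L1,L2}, the Kobayashi metric of a smooth bounded strongly convex domain is weakly K\"ahler with holomorphic curvature $-4$, and it equals the Carath\'eodory metric \cite{AP}. Cui, Guo and Zhou \cite{CGZ} considered the problem: {\em classify the weakly K\"ahler Finsler metrics of constant holomorphic curvature}. They regarded it as out of reach without extra hypotheses, and solved it for unitary invariant Randers metrics, which are singular in some directions. Unitary invariant weakly complex Berwald metrics were treated in \cite{XZ1}.

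In this paper we solve the local problem without any ansatz. Throughout, $n\ge2$. A function $g$ on $\C^n\setminus\{0\}$ has {\em type} $(a,b)$ if $g(\lambda z)=\lambda^a\bar\lambda^bg(z)$ for $\lambda\in\C^*$. Let $\mathcal U$ be the set of series
\[U=U_1+U_2+U_3+\cdots\]
in which $U_a$ is a real-analytic function of type $(a,1)$, $U_1$ is the square of a strongly convex norm, and the series converges in the following sense. The $U_a$ extend to holomorphic functions $U_a(z,y)$ on a common neighbourhood of $\{(z,\bar z):|z|=1\}$ in $\C^{2n}$, where $|U_a|\le N^a$ for some $N$. No differential equation is imposed on $U$.

Let $F$ be a real-analytic strongly convex complex Finsler metric near $0\in\C^n$, and let $d$ be the distance from $0$. We shall see that $d^2=\sum_{a,b\ge1}d_{a,b}$ with $d_{a,b}$ of type $(a,b)$, and that
\[U_F:=\sum_{a\ge1}d_{a,1}\]
belongs to $\mathcal U$.

\begin{theorem}\label{A}
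Let $\kappa\in\R$, and let $\mathcal W_\kappa$ be the set of germs at $0\in\C^n$ of real-analytic strongly convex weakly K\"ahler Finsler metrics of constant holomorphic curvature $4\kappa$.
\begin{enumerate}
\item The map $F\mapsto U_F$ is a bijection from $\mathcal W_\kappa$ onto $\mathcal U$.
\item A local biholomorphism $g$ fixing $0$ is an isometry from $F\in\mathcal W_\kappa$ to $F'\in\mathcal W_\kappa$ if and only if $U_F(z,\bar z)=U_{F'}\big(g(z),\overline{dg_0z}\big)$.
\item If $\kappa>0$, every smooth strongly convex weakly K\"ahler metric of holomorphic curvature $4\kappa$ is real-analytic.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) If $U$ is linear in $\bar z$, a change of coordinates makes $U=|z|^2$. This is the case of the classical space forms. In general, every real-analytic strongly convex norm occurs as a tangent norm, for every $\kappa$, and the moduli remain infinite dimensional when this norm is fixed.

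(2) For $\kappa\le0$ there are smooth germs which are not analytic, such as smooth Minkowski norms. We do not classify these, and we do not determine which $U$ come from complete metrics.
\end{remark}

The moduli do not depend on $\kappa$. The reason is the following uniformization theorem, in which $k_D$ denotes the Kobayashi metric of $D$.

\begin{theorem}\label{B}
Fix $U\in\mathcal U$ and let $F_\kappa\in\mathcal W_\kappa$ correspond to $U$. There is a function $\tau$ near $0$, independent of $\kappa$, whose small sublevel sets $D_\epsilon=\{\tau<\epsilon\}$ are strongly convex domains, such that:
\begin{enumerate}
\item the $F_\kappa$-distance from $0$ is $\int_0^{\sqrt\tau}(1+\kappa t^2)^{-1}dt$, so all the $F_\kappa$ have the same small geodesic balls about $0$;
\item for small $\epsilon>0$, $F_{-1/\epsilon}$ is the germ of $\sqrt\epsilon\,k_{D_\epsilon}$;
\item the Taylor coefficients at $z=0$ of the dual norm of $F_\kappa$ are polynomials in $\kappa$.
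\end{enumerate}
\end{theorem}

Thus every germ, even one of positive curvature, comes from Lempert's examples. It is natural to ask whether the global part of Lempert's theory also follows from the curvature condition: {\em on a complete simply connected weakly K\"ahler manifold of holomorphic curvature $-4$, does the metric equal the Carath\'eodory metric?} The answer is negative.

\begin{theorem}\label{Cthm}
For small $\varepsilon>0$ put $a(t)=4(1+e^{1/\varepsilon^2}t)^{-\varepsilon}$ and
\[D=\{(z,w)\in\C^{n-1}\times\C:\ |z|^2+|w|^2+a(|z|^2)\re z_1^2<1\}.\]
Then $D$ is a bounded strongly pseudoconvex domain diffeomorphic to the ball. Its Kobayashi metric is complete, real-analytic, strongly convex and weakly K\"ahler, with holomorphic curvature $-4$. Its Carath\'eodory metric satisfies
\[c_D(0;\partial_w)<k_D(0;\partial_w)=1.\]
\end{theorem}

In particular, the extremal disc $\zeta\mapsto(0,\zeta)$ has no holomorphic left inverse, and $D$ is not biholomorphic to a convex domain.

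Our proofs draw on several earlier ideas. Stationary discs are due to Lempert \cite{L1}. Their relation to Finsler geometry and to the cotangent bundle was studied in \cite{Fa,P1,AP2}, and their deformation in nonconvex domains in \cite{P2,PS}. The map $\Psi$ of Section 4 is a Riemann map in the sense of Semmes \cite{Se}, whose symplectic viewpoint we follow. Moduli of pointed convex domains were described in \cite{L3,BD}. The use of Bernstein's inequality to move convergence from one parameter value to another is borrowed from the theory of normal forms \cite{PM}.

Section 2 fixes the notation. In Section 3 we rewrite the two geometric conditions as a system for the dual norm, and we solve it with stationary discs. Theorems \ref{A} and \ref{B} are proved in Section 4, and Theorem \ref{Cthm} in Section 5.

\section{Preliminaries}

\begin{definition}[See \cite{AP}]
A complex Finsler metric on a complex manifold $M$ is a continuous function $F:T^{1,0}M\to[0,\infty)$ such that $F(z,\lambda v)=|\lambda|F(z,v)$ and $G=F^2$ is smooth and positive off the zero section. It is strongly convex if the real Hessian of $G$ in $v$ is positive definite there, and real-analytic if $G$ is real-analytic there.
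\end{definition}

All metrics below are strongly convex. Write $G_\alpha=\partial G/\partial v^\alpha$, $G_{;\alpha}=\partial G/\partial z^\alpha$, and
\[N^\alpha_\beta=G^{\alpha\bar\gamma}G_{\bar\gamma;\beta},\quad \delta_\beta=\partial_{z^\beta}-N^\alpha_\beta\partial_{v^\alpha},\quad \Gamma^\alpha_{\beta;\gamma}=G^{\alpha\bar\eta}\delta_\gamma G_{\beta\bar\eta},\quad\chi=v^\beta\delta_\beta .\]
Euler's identities give
\[\delta_\gamma G=0,\qquad\delta_\gamma G_{\bar\beta}=0,\qquad G_\alpha N^\alpha_\beta=G_{;\beta},\qquad G_\alpha\Gamma^\alpha_{\beta;\gamma}=\delta_\gamma G_\beta .\]
The metric is {\em weakly K\"ahler} if $G_\alpha(\Gamma^\alpha_{\beta;\gamma}-\Gamma^\alpha_{\gamma;\beta})v^\gamma=0$. Since $v^\gamma\delta_\beta G_\gamma=G_{;\beta}$, this means
\begin{equation}\label{wk}\chi G_\beta=G_{;\beta}.\end{equation}
The {\em holomorphic curvature} is
\begin{equation}\label{hc}K_F=-\frac2{G^2}G_\alpha\,\bar\chi(N^\alpha_\beta)v^\beta=-\frac2{G^2}\bar\chi(G_{;\beta}v^\beta).\end{equation}
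On the unit disc $\Delta$, the metric $k_\Delta=c_\Delta=|v|/(1-|\zeta|^2)$ has curvature $-4$. By the Ahlfors--Schwarz lemma, $K_F\equiv-4$ implies $F\le k_M$ \cite[Section 3.1]{AP}.

Let $p\cdot v=p_\alpha v^\alpha$. The {\em dual norm} is $\Phi(z,p)=\max\{|p\cdot v|:F(z,v)=1\}$. It is again strongly convex, and it is real-analytic if and only if $F$ is. The Legendre map $p_\alpha=G_\alpha(z,v)$ is a diffeomorphism off the zero sections, and under it
\begin{equation}\label{leg}\Phi^2=G,\qquad v^\alpha=2\Phi\Phi_{p_\alpha},\qquad G_{;\alpha}=-2\Phi\Phi_{z^\alpha}.\end{equation}
The real Hessian of $\Phi$ in $p$ is semipositive with kernel $\R p$. Evaluating it on the vectors $e^{it}u$ shows that
\begin{equation}\label{conv}\Phi_{p_\alpha\bar p_\beta}u_\alpha\bar u_\beta>0,\qquad|\Phi_{p_\alpha p_\beta}u_\alpha u_\beta|\le\Phi_{p_\alpha\bar p_\beta}u_\alpha\bar u_\beta\qquad(u\ne0).\end{equation}
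Near a point, the distance $d$ from that point is characterized by the eikonal equation $\Phi(z,2\partial d)=1$, that is,
\begin{equation}\label{eik}\Phi^2(z,\partial d^2)=d^2.\end{equation}

\section{The dual norm and stationary discs}

We use the holomorphic Poisson bracket $\{g,h\}=g_{p_\alpha}h_{z^\alpha}-g_{z^\alpha}h_{p_\alpha}$ and the complex vector field $X=\{\Phi,\cdot\}$.

\begin{proposition}\label{dual}
The metric $F$ is weakly K\"ahler if and only if
\begin{equation}\label{E1}X\Phi_{\bar p_\mu}=0.\end{equation}
In that case $K_F\equiv4\kappa$ if and only if
\begin{equation}\label{E2}X\Phi_{\bar z^\nu}=\frac\kappa2\,\bar p_\nu.\end{equation}
\end{proposition}

\begin{proof}
By \eqref{leg}, the fields $\chi$ and $2\Phi X$ act in the same way on $z,\bar z,\bar p$, and \eqref{wk} says that they act in the same way on $p$. So $F$ is weakly K\"ahler if and only if $\chi=2\Phi X$. Now $dz,d\bar z,d\bar p,d\bar v$ is also a coframe, and $\chi\bar v=0$. Hence $\chi=2\Phi X$ if and only if $X\bar v=0$. Since $X\Phi=0$, this is \eqref{E1}.

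Assume \eqref{E1} and put $\lambda_\nu=X\Phi_{\bar z^\nu}$. Then \eqref{hc} and \eqref{leg} give $K_F=16\lambda_\nu\Phi_{\bar p_\nu}/\Phi$. As $\bar p_\nu\Phi_{\bar p_\nu}=\Phi/2$, equation \eqref{E2} implies $K_F=4\kappa$.

For the converse, differentiate \eqref{E1} in $\bar p_\nu$. The skew and symmetric parts vanish separately:
\begin{equation}\label{I1}\{\Phi_{\bar p_\mu},\Phi_{\bar p_\nu}\}=0,\qquad X\Phi_{\bar p_\mu\bar p_\nu}=0.\end{equation}
Differentiating \eqref{E1} in $\bar z^\nu$ and $\lambda_\nu$ in $\bar p_\mu$, we get
\begin{equation}\label{I2}\{\Phi_{\bar p_\mu},\Phi_{\bar z^\nu}\}=X\Phi_{\bar p_\mu\bar z^\nu}=\tfrac12\partial_{\bar p_\mu}\lambda_\nu.\end{equation}
By \eqref{E1} we also have $[X,\bar X]=\bar\lambda_\alpha\partial_{p_\alpha}-\lambda_\nu\partial_{\bar p_\nu}$. Apply this to $\Phi_{\bar p_\mu}$. By \eqref{E1} and \eqref{I1}, the left side gives
\[X\big(\Phi_{\bar p_\nu}\Phi_{\bar p_\mu\bar z^\nu}-\Phi_{\bar z^\nu}\Phi_{\bar p_\mu\bar p_\nu}\big)=\Phi_{\bar p_\nu}X\Phi_{\bar p_\mu\bar z^\nu}-\lambda_\nu\Phi_{\bar p_\mu\bar p_\nu}.\]
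With \eqref{I2} we obtain
\[\Phi_{\bar p_\nu}\partial_{\bar p_\mu}\lambda_\nu=2\bar\lambda_\alpha\Phi_{p_\alpha\bar p_\mu}.\]
By homogeneity $\bar p_\nu$ satisfies the same equation, hence so does $e_\nu=\lambda_\nu-\frac\kappa2\bar p_\nu$. If $K_F\equiv4\kappa$, then $e_\nu\Phi_{\bar p_\nu}=0$. Differentiating this in $\bar p_\mu$ gives $-e_\nu\Phi_{\bar p_\nu\bar p_\mu}=2\bar e_\alpha\Phi_{p_\alpha\bar p_\mu}$. Contracting with $e_\mu$ and using \eqref{conv}, we find $e=0$.
\end{proof}

The first identity in \eqref{I1} is the dual form of a result of Ge \cite{Ge}.

\begin{proposition}\label{heav}
Suppose that \eqref{E1} and \eqref{E2} hold. The matrices $A=(\Phi_{p_\alpha\bar p_\mu})$, $B=(\Phi_{z^\alpha\bar p_\mu})$, $C=(\Phi_{p_\alpha\bar z^\nu})$ and $R=(\Phi_{z^\alpha\bar z^\nu})$ satisfy
\begin{equation}\label{R}R=BA^{-1}C+\frac\kappa4(A^T)^{-1}.\end{equation}
If $\kappa>0$, then $F$ is real-analytic.
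\end{proposition}

\begin{proof}
Equations \eqref{I1} and \eqref{I2} read $A^TB=B^TA$ and $A^TR-B^TC=\frac\kappa4I$. This gives \eqref{R}. So the complex Hessian of $\Phi$ in $(z,p)$ has determinant $(\kappa/4)^n$, and it is positive definite if $\kappa>0$. Then $\Phi$ is a smooth solution of an analytic elliptic equation, and it is real-analytic \cite{Mo}.
\end{proof}

For $\kappa>0$ the system says that $\Phi$ is a hyperk\"ahler potential on the slit cotangent bundle, as in \cite{Sw}. We shall not use this.

We now produce solutions with $\kappa=-1$. Let $r$ be a real-analytic strictly plurisubharmonic function on an open subset of $\C^n$, with $dr\neq0$ on $\{r=0\}$. From here on $\int$ is the mean over $\partial\Delta$, and $\|\cdot\|$ is the corresponding $L^2$ norm.

\begin{definition}
A stationary disc is a pair of holomorphic maps $f,q:\Delta\to\C^n$, of class $C^{1,1/2}$ on $\bar\Delta$, such that on $\partial\Delta$
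\[r(f)=0,\qquad q=\zeta\rho\,\partial r(f)\ \text{ with }\rho>0,\qquad q\cdot f'>0.\]
It is positive if, for every nonzero holomorphic $\xi\in C^{1,1/2}(\bar\Delta,\C^n)$ with $\xi(0)=0$,
\[I(\xi):=\int\rho\,\big(r_{j\bar k}(f)\xi^j\bar\xi^k+\re r_{jk}(f)\xi^j\xi^k\big)>0.\]
\end{definition}

The holomorphic function $q\cdot f'$ is real on $\partial\Delta$, so it is constant. We call the disc {\em normalized} if $q\cdot f'=1$. For $m\in\operatorname{Aut}\Delta$, the pair $(f\circ m,(q\circ m)/m')$ is stationary with the same constant.

The boundary values of $(f,q/\zeta)$ lie on the conormal bundle of $\{r=0\}$, which is totally real off the zero section. We use the standard regularity theory for such maps \cite[Section B.4]{MS}. The discs are smooth on $\bar\Delta$. A family that is bounded in $W^{1,4}(\Delta)$, with boundary values in a compact part of the slit conormal bundle, is bounded in every $C^k$. This remains true when $r$ varies in a compact smooth family.

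A {\em Jacobi field} is a holomorphic solution $(\xi,\eta)$ of the linearized boundary conditions
\[\re(\partial r\cdot\xi)=0,\qquad\bar\zeta\eta_j=\dot\rho\,r_j+\rho\,(r_{jk}\xi^k+r_{j\bar k}\bar\xi^k),\qquad\dot\rho\text{ real}.\]
Multiplying the second equation by $\xi^j$ and integrating, we get
\begin{equation}\label{J}I(\xi)=\re\big(\eta(0)\cdot\xi'(0)\big)\qquad\text{if }\xi(0)=0.\end{equation}

\begin{proposition}\label{disc}
Near a positive stationary disc, the stationary discs form a real-analytic manifold, and $\ev(f,q)=(f(0),q(0))$ is a real-analytic diffeomorphism of this manifold onto an open subset of $\C^{2n}$. The same holds with a parameter on which $r$ depends analytically.

Define $\Phi$ on this open set by $\Phi(f(0),q(0))=q\cdot f'$. Then $\Phi(z,\lambda p)=|\lambda|\Phi(z,p)$ for $\lambda$ near $1$, and the level sets of $\Phi(z,\cdot)$ are strongly convex at positive discs. Moreover $\Phi$ satisfies \eqref{E1} and \eqref{E2} with $\kappa=-1$. Along a normalized disc, for small $\zeta$,
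\begin{equation}\label{leaf}\Phi(f,q)=1-|\zeta|^2,\qquad2\Phi_p(f,q)=(1-|\zeta|^2)f'.\end{equation}
\end{proposition}

\begin{proof}
Stationary discs are the zeros of the analytic map of H\"older spaces $(f,q,\rho)\mapsto(r(f),\bar\zeta q-\rho\,\partial r(f))$. We first compute the index of its linearization. As $q$ has no zeros, there is a continuous frame over $\bar\Delta$ in which $q=e_1$. In this frame the Jacobi conditions are
\[\re(\bar\zeta\xi_1)=0,\qquad\bar\zeta\eta-b\xi-h\bar\xi\in\R\bar\zeta e_1,\]
with $b$ symmetric and $h$ positive Hermitian. If both $(\xi,\eta)$ and $(i\xi,i\eta)$ satisfy them, then $\xi_1=0$ and $h\bar\xi\in\C e_1$, so $\xi=\eta=0$. Thus the conditions are maximally totally real for every such $b,h$. The problem is therefore Fredholm, and its index depends only on the Maslov index \cite{Gl}, \cite[Appendix C]{MS}. So we may take the standard frame, $b=0$ and $h=I$. The conditions become
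\[\re(\bar\zeta\xi_1)=0,\qquad\operatorname{Im}(\eta_1-\zeta\bar\xi_1)=0,\qquad\eta_j=\zeta\bar\xi_j\quad(j\ge2).\]
Fourier series show that this problem is surjective, with a kernel of dimension $3+1+4(n-1)=4n$. Hence the index is $4n$.

Let $(\xi,\eta)$ be a Jacobi field with $\xi(0)=\eta(0)=0$. By \eqref{J} and positivity, $\xi=0$. Then $\eta=(\dot\rho/\rho)q$, and $\dot\rho/\rho=\eta\cdot f'/q\cdot f'$ extends holomorphically. Being real, it is constant, so $\eta=0$. Thus the kernel injects into $\C^{2n}$. Since the index is $4n$, the linearization is onto and $d\ev$ is an isomorphism. The implicit function theorem gives the first assertion.

The homogeneity of $\Phi$ follows by scaling $q$ and rotating $\zeta$. Let $(\xi,\eta)$ be tangent to the family of normalized discs. The equation $\int\re(\bar\zeta q\cdot\xi)=0$ and the normalization give, at $\zeta=0$,
\[\re(q'\cdot\xi+q\cdot\xi')=0,\qquad\eta\cdot f'+q\cdot\xi'=0.\]
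So the form $\re(f'(0)\cdot dp-q'(0)\cdot dz)$ annihilates the tangent space of $\{\Phi=1\}$. It agrees with $d\Phi$ on the radial vector $(0,p)$. Therefore
\[2\Phi_p=f'(0),\qquad 2\Phi_z=-q'(0).\]
If in addition $\xi(0)=0$ and $\eta(0)\ne0$, then $\xi\neq0$, and the Hessian of $\Phi$ in the direction $\eta(0)$ is $\re(\xi'(0)\cdot\eta(0))=I(\xi)$. This proves strong convexity.

Now apply these formulas to the disc reparametrized by $m(t)=(t+\zeta)/(1+\bar\zeta t)$. We obtain \eqref{leaf} and
\[-2\Phi_z(f,q)=(1-|\zeta|^2)q'+2\bar\zeta q.\]
Along the holomorphic curve $(f,q)$ we have $\partial_{\bar\zeta}=2\bar X$ at $\zeta=0$. Differentiating in $\bar\zeta$ gives $\bar X\Phi_p=0$ and $\bar X\Phi_z=-p/2$. These are the conjugates of \eqref{E1} and \eqref{E2} with $\kappa=-1$.
\end{proof}

\section{The local classification and the uniformization theorem}

Let $F$ be real-analytic near $0\in\C^n$ and put $G_0=G(0,\cdot)$. We write the Taylor series of the dual norm as $\Phi=\sum_{a,b\ge0}\Phi_{a,b}(z,p)$, where $\Phi_{a,b}$ is a polynomial of bidegree $(a,b)$ in $(z,\bar z)$. Since $\Phi$ is real, $\Phi_{0,a}=\overline{\Phi_{a,0}}$.

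\begin{lemma}\label{exp}
We have $d^2=\sum_{a,b\ge1}d_{a,b}$ with $d_{a,b}$ of type $(a,b)$ and $d_{1,1}=G_0$, and $U_F\in\mathcal U$. For $a\ge1$,
\begin{equation}\label{rec}(a+1)\,d_{a+1,1}(z)=-2\sqrt{G_0(z)}\;\Phi_{a,0}(z,\partial G_0(z))+\cdots,\end{equation}
where the omitted terms depend only on $\Phi_{0,0},\dots,\Phi_{a-1,0}$ and $d_{1,1},\dots,d_{a,1}$.
\end{lemma}

\begin{proof}
The geodesics from $0$ depend analytically on time and on the initial unit vector. Hence $d(t\theta)/t$ is analytic in $(t,\theta)$ near $t=0$, for $|\theta|=1$. So $d^2=\sum_{m\ge2}d_m$, where $d_m$ is positively homogeneous of degree $m$ and $d_2=G_0$. Moreover $|d_m|\le N^m$ on a fixed complex neighbourhood of the sphere. The Fourier components of $d_m$ under $z\mapsto e^{it}z$ obey the same bound on a smaller neighbourhood.

Expand \eqref{eik} about $p_0=\partial G_0(z)$, which has type $(0,1)$. By \eqref{leg}, $\partial_p\Phi^2_{0,0}(p_0)=z$. So $d_m$ contributes $m\,d_m$ to the terms of degree $m$ on the left. Hence $(1-m)d_m$ is a finite sum of products. Each product consists of a derivative $\partial_p^i\partial_{\bar p}^j(\Phi^2)_{a,b}(z,p_0)$, of $i$ factors $\partial d_l$ and of $j$ factors $\bar\partial d_l$, with $2<l<m$.

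The first factor has type $(a+1-j,\,b+1-i)$. If the other factors come from terms of types $(a_s,b_s)$, the product has type
\[(1,1)+(a,b)+\sum_s(a_s-1,b_s-1).\]
By induction, only types $(a,b)$ with $a,b\ge1$ occur in $d^2$. The terms with $b=1$ involve only the $\Phi_{a,0}$ and the $d_{a,1}$, and collecting them gives \eqref{rec}.
\end{proof}

\begin{lemma}\label{pure}
If $F$ and $F'$ are weakly K\"ahler and $U_F=U_{F'}$, then $\Phi_{a,0}=\Phi'_{a,0}$ for all $a$.
\end{lemma}

\begin{proof}
For $a=0$ this holds because $U_1=G_0$. Let $a\geq1$, assume the claim below $a$, and put $h=\Phi_{a,0}-\Phi'_{a,0}$. Let
\[V^\alpha(p)=\partial_{p_\alpha}\Phi_{0,0},\qquad A^{\alpha\bar\mu}=\partial_{\bar p_\mu}V^\alpha,\qquad\mathcal D=V^\alpha\partial_{z^\alpha}.\]
By \eqref{rec}, $h(z,\partial G_0(z))=0$ for all $z\neq0$. Since $V(\partial G_0(z))$ is a positive multiple of $z$, this gives $\mathcal D^ah=a!\,h(V(p),p)=0$.

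Subtracting the terms of bidegree $(a-1,0)$ in the two equations \eqref{E1}, we get $\mathcal Dh_{\bar p_\mu}=A^{\alpha\bar\mu}h_{z^\alpha}$. Consequently
\[\partial_{\bar p_\mu}(\mathcal D^jh)=(j+1)A^{\alpha\bar\mu}\partial_{z^\alpha}\mathcal D^{j-1}h\qquad(1\le j\le a).\]
The matrix $A$ is invertible, and $\mathcal D^{j-1}h$ is a holomorphic homogeneous polynomial of positive degree in $z$. So $\mathcal D^jh=0$ implies $\mathcal D^{j-1}h=0$. Descending from $j=a$ gives $h=0$.
\end{proof}

\begin{lemma}\label{mixed}
If $F\in\mathcal W_\kappa$, then $\Phi_{a,b}$ is a polynomial in $\kappa$ of degree at most $a+b$, whose coefficients are determined by the terms $\Phi_{j,0}$.
\end{lemma}

\begin{proof}
Let $a,b\ge1$. Contract \eqref{R} with $z^\alpha\bar z^\nu$ and take the terms of bidegree $(a,b)$. The left side gives $ab\,\Phi_{a,b}$. On the right side, $z^TB$ and $C\bar z$ both vanish at $z=0$, and $\kappa$ is multiplied by $z^\alpha\bar z^\nu$. So only terms $\Phi_{a',b'}$ with $a'+b'<a+b$ occur there. In every product, their total degrees and the exponent of the explicit $\kappa$ add up to at most $a+b$. The lemma follows by induction.
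\end{proof}

Next we construct $\tau$ from $U$. We extend $U_a(z,y)$ by the rule $U_a(\lambda z,\mu y)=\lambda^a\mu\,U_a(z,y)$, and now write $G_0=U_1$.

\begin{lemma}\label{tau}
Let $U\in\mathcal U$. There are a homeomorphism $\Psi$ between neighbourhoods of $0$ and a function $\tau=G_0\circ\Psi^{-1}$, both real-analytic off $0$, such that:
\begin{enumerate}
\item $\tau$ has positive definite real Hessian on a punctured neighbourhood of $0$;
\item $\tau$ has a convergent expansion in terms of type $(a,b)$ with $a,b\ge1$, and the terms with $b=1$ sum to $U$;
\item $f_v(\zeta)=\Psi(\zeta v)$ and $q_v(\zeta)=\zeta\,(\partial\tau/\tau)(\Psi(\zeta v))$ are holomorphic in $\zeta$, and $q_v(0)=\partial G_0(v)/G_0(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(v,y)$ near $\{(v,\bar v):|v|=1\}$ and small $\zeta$, consider the equation
\[\sum_{a\ge1}\zeta^{a-1}\partial_yU_a(x,y)=\partial_yU_1(v,y).\]
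The matrix $\partial_x\partial_yU_1$ is invertible. So there is a unique holomorphic solution $x(\zeta,v,y)$ with $x=v$ at $\zeta=0$. By homogeneity, $\Psi(\zeta v):=\zeta\,x(\zeta,v,\bar v)$ is well defined. It satisfies
\begin{equation}\label{gen}U_y(\Psi(v),\bar v)=\bar\partial G_0(v),\qquad\Psi(v)=v+\sum_{a\ge2}\Psi_a(v),\end{equation}
with $\Psi_a$ of type $(a,0)$. As $t\to0$, $\Psi(tv)/t$ tends to $v$ smoothly on spherical shells. Hence $\Psi$ is a homeomorphism near $0$ and a diffeomorphism off $0$. Likewise $\tau(tz)/t^2$ tends to $G_0(z)$, which proves (1). Also $\tau(t\theta)$ is analytic in $(t,\theta)$.

By Euler's identity in $y$, \eqref{gen} gives
\begin{equation}\label{tU}\tau(\Psi(v))=G_0(v)=U(\Psi(v),\bar v).\end{equation}
Inverting the series \eqref{gen} recursively shows that $\Psi^{-1}(z)-z$ contains only terms of type $(a,b)$ with $a\ge2$ and $b\ge0$. Substituting into $\tau(z)=U(z,\overline{\Psi^{-1}(z)})$ proves (2).

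Differentiating \eqref{tU} and using \eqref{gen}, we get $U_z\cdot d\Psi=\partial G_0$. Hence $\Psi^*d\tau=dG_0=2\re(U_z\cdot d\Psi)$, which means that $\partial\tau(\Psi(v))=U_z(\Psi(v),\bar v)$. Therefore
\[q_v(\zeta)=U_z(\Psi(\zeta v),\bar v)/G_0(v).\]
This is holomorphic in $\zeta$ and has the stated value at $0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Lemmas \ref{pure} and \ref{mixed} show that $F\mapsto U_F$ is injective on $\mathcal W_\kappa$. To prove surjectivity, fix $U\in\mathcal U$ and take $\tau$ from Lemma \ref{tau}.

{\em Step 1: very negative curvature.} Let $\epsilon>0$ be small and put $\kappa=-1/\epsilon$. For $G_0(v)=\epsilon$, the pairs $(f_v,q_v)$ are normalized stationary discs for $r=\tau-\epsilon$. They are positive by Lemma \ref{tau}(1). The map $\ev$ is injective on this compact family, and $q_v(0)$ meets every ray of $\C^n\setminus\{0\}$ exactly once. So Proposition \ref{disc} gives a real-analytic dual norm $\Phi$, defined for $z$ near $0$ and all $p\neq0$, which solves \eqref{E1} and \eqref{E2} with parameter $-1$. Then $\Phi^\kappa=\Phi/\sqrt\epsilon$ solves them with parameter $\kappa$, and it defines a metric $F_\kappa\in\mathcal W_\kappa$.

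Stationary discs of the strongly convex domain $D_\epsilon$ are extremal \cite{L1}. So $F_\kappa=\sqrt\epsilon\,k_{D_\epsilon}$ near $0$. On $f_v$ we have $\tau=\epsilon|\zeta|^2$, and \eqref{leaf} becomes
\begin{equation}\label{HJ}\Phi^\kappa(z,\partial\tau)^2=\tau(1+\kappa\tau)^2.\end{equation}
This is the eikonal equation for $\int_0^{\sqrt\tau}(1+\kappa t^2)^{-1}dt$, which is therefore the distance from $0$. Hence $d^2=\tau-\frac23\kappa\tau^2+\cdots$. The powers $\tau^j$ with $j\ge2$ contain no terms of type $(a,1)$. By Lemma \ref{tau}(2), $U_{F_\kappa}=U$.

{\em Step 2: continuation in $\kappa$.} We now have $\Phi^\kappa$ for $\kappa$ in an open half-line $L$. By Lemma \ref{pure}, the terms $\Phi^\kappa_{a,0}$ do not depend on $\kappa\in L$. By Lemma \ref{mixed}, the part of degree $m$ in $(z,\bar z)$ of $\Phi^\kappa$ is $P_m(\kappa;z,p)$, where $P_m$ is a polynomial in $\kappa$ of degree at most $m$.

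For $N\in\mathbb N$, let $L_N$ be the set of $\kappa\in L$ such that
\begin{equation}\label{est}|\partial^\gamma P_m(\kappa;z,p)|\le N^{1+m+|\gamma|}\gamma!\qquad(|z|\le1,\ |p|=1)\end{equation}
for all $m$ and all real partial derivatives $\partial^\gamma$ in $p$. These sets are closed in $L$. They cover $L$, because each $\Phi^\kappa$ is analytic. By Baire's theorem, some $L_N$ contains a compact interval $J$ of positive length.

Fix any $\kappa\in\R$. By Bernstein's inequality there is a constant $C$, depending only on $J$ and $\kappa$, such that $|P(\kappa)|\le C^{m}\max_J|P|$ for every polynomial $P$ of degree at most $m$. Thus \eqref{est} holds at $\kappa$ with a larger $N$. So $\Phi^\kappa:=\sum_mP_m(\kappa;z,p)$ converges to a real-analytic function for small $z$ and $|p|=1$, and then by homogeneity for all $p\neq0$. It is real, and it is a strongly convex norm in $p$ for small $z$, since $P_0$ is one.

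In each degree in $z$, the equations \eqref{E1}, \eqref{E2} and \eqref{HJ} are polynomial identities in $\kappa$. They hold on $L$, so they hold for all $\kappa$. Thus $\Phi^\kappa$ defines $F_\kappa\in\mathcal W_\kappa$, and \eqref{HJ} gives the distance formula and $U_{F_\kappa}=U$ as in Step 1. This proves Theorem \ref{A}(1) and Theorem \ref{B}.

{\em Step 3: equivalence and regularity.} Near $0$, the distance function of $g^*F'$ is $d'\circ g$. Taking the terms of type $(a,1)$ in its square gives $U_{g^*F'}(z,\bar z)=U_{F'}(g(z),\overline{dg_0z})$. So Theorem \ref{A}(2) follows from injectivity. Theorem \ref{A}(3) is contained in Proposition \ref{heav}.
\end{proof}

\section{A complete example whose Kobayashi and Carath\'eodory metrics differ}

We join $D$ to the unit ball by the domains $D_s=\{r_s<0\}$, where
\[r_s=|z|^2+|w|^2-1+s\psi(z),\qquad\psi(z)=a(|z|^2)\re z_1^2,\qquad0\le s\le1.\]
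The Hessian of $\psi$ is not small, since $a(0)=4$. The point is that it is small modulo bounded holomorphic functions along each stationary disc.

Below, $C$ and the implied constants depend only on $n$, and $\varepsilon$ is small. We have
\[0<a\le4,\qquad|ta'|+|t^2a''|\le12\varepsilon,\qquad a(t)\le\varepsilon\ \text{ for }t\ge\varepsilon^2.\]
It follows that $\psi_{j\bar k}=O(\varepsilon)$ on $\C^{n-1}$ and that $D_s$ lies in the ball of radius $2$. On that ball,
\begin{equation}\label{psi}a|z|=O(\varepsilon),\quad\partial\psi=az_1e_1+O(\varepsilon|z|),\quad\psi_{jk}=a\delta_{1j}\delta_{1k}+O(\varepsilon).\end{equation}
So $r_s$ is strictly plurisubharmonic, and $D_s$ is a starlike domain $C^1$-close to the ball. By the maximum principle, a stationary disc for $r_s$ satisfies $f(\Delta)\subset D_s$.

For such a disc, write $f=(z,w)$ and $q=(q_z,q_w)$. Let $H^1_0$ be the space of functions in the Hardy space $H^1$ that vanish at $0$, and define
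\[\beta(f)=\sup\Big\{\Big|\int a(|z|^2)h\Big|:h\in H^1_0,\ \int|h|\le1\Big\}.\]
By duality, $\beta(f)$ is the distance in $L^\infty(\partial\Delta)$ from $a(|z|^2)$ to $H^\infty$. So it is continuous in $f$ and invariant under $\operatorname{Aut}\Delta$.

Put $Q=\rho|w|^2$ on $\partial\Delta$. Then $\zeta Q=q_ww$ extends holomorphically. Since $1-|w|^2=|z|^2+s\psi$, we have
\begin{equation}\label{Q}Q\le(1+C\varepsilon)\rho,\qquad a\rho=aQ+O(\varepsilon)\rho.\end{equation}
Let $\sigma$ be an outer function with $|\sigma|^2=\rho$ on $\partial\Delta$, and put $Z=\sigma z$ and $E=s(\psi-z\cdot\partial\psi)$. By \eqref{psi}, $E$ and its gradient are $O(\varepsilon)$. The functions
\begin{equation}\label{hol}q\cdot f/\sigma=\zeta\bar\sigma(1-E),\qquad q_z/\sigma=\zeta(\bar Z+s\bar\sigma\,\partial\psi)\end{equation}
extend holomorphically. Let $\Pi$ be the orthogonal projection onto the Fourier modes $\zeta^j$ with $j\ge2$. The first identity in \eqref{hol} gives
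\begin{equation}\label{sig}\Pi\sigma=\Pi(\sigma\bar E),\qquad\|\Pi\sigma\|\le C\varepsilon\|\sigma\|.\end{equation}

\begin{lemma}\label{boot}
If $\beta(f)\le1/4$ or $s=0$, then $\beta(f)\le C\varepsilon$, and
\begin{equation}\label{pos}I(\xi)\ge\tfrac12\int\rho|\xi|^2\quad\text{for all holomorphic }\xi\text{ with }\xi(0)=0.\end{equation}
\end{lemma}

\begin{proof}
Put $h=\Pi Z$. By \eqref{hol}, $\int(\bar Z+s\bar\sigma\,\partial\psi)\cdot h=0$. By \eqref{psi} and \eqref{Q},
\[\bar\sigma\,\partial\psi\cdot h=a\,\frac{QZ_1h_1}{\sigma^2}+O(\varepsilon|Z||h|).\]
The function $QZ_1h_1/\sigma^2=(\zeta Q)(h_1/\zeta)Z_1/\sigma^2$ lies in $H^1_0$, with norm at most $(1+C\varepsilon)\|Z\|\|h\|$. Since $\int\bar Z\cdot h=\|h\|^2$, we obtain
\begin{equation}\label{Z}\|\Pi Z\|\le s\big((1+C\varepsilon)\beta(f)+C\varepsilon\big)\|Z\|\le\tfrac12\|Z\|.\end{equation}

We claim that a vector-valued $g\in H^2$ with $\|g\|=1$ and $\|\Pi g\|\le1/2$ satisfies $\int\big|\log|g|\big|\le C$. Indeed, the mean of $|g|^2$ on $|\zeta|=1/2$ is at least $3/16$. So $|g(\zeta_0)|\ge1/3$ at some point with $|\zeta_0|=1/2$. The Poisson kernel at $\zeta_0$ lies between $1/3$ and $3$, and $\log|g|$ is subharmonic. Hence
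\[-\log3\le3\int\log^+|g|-\tfrac13\int\log^-|g|.\]
Since $\int\log^+|g|\le1$, the claim follows.

If $z\equiv0$, then $\beta(f)=0$. Otherwise apply the claim to $Z/\|Z\|$ and $\sigma/\|\sigma\|$, using \eqref{Z} and \eqref{sig}. The function $a(t)$ is $4\varepsilon$-Lipschitz in $\log t$, and $\log|z|=\log|Z|-\log|\sigma|$. Therefore
\[\inf_{c\in\R}\int\big|a(|z|^2)-c\big|\le C\varepsilon.\]
The hypothesis is invariant under $\operatorname{Aut}\Delta$, so the same estimate holds for $z\circ m$ for every $m\in\operatorname{Aut}\Delta$. This means that $a(|z|^2)$ has BMO norm at most $C\varepsilon$. By Fefferman's $H^1$--BMO inequality \cite[Chapter VI]{Ga}, $\beta(f)\le C\varepsilon$.

Finally, \eqref{psi} and \eqref{Q} give
\[I(\xi)\ge(1-C\varepsilon)\int\rho|\xi|^2-\Big|\int aQ\xi_1^2\Big|.\]
Here $Q\xi_1^2=(\zeta Q)\xi_1^2/\zeta\in H^1_0$. So the last term is at most $C\varepsilon\int\rho|\xi|^2$, which proves \eqref{pos}.
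\end{proof}

Let $\mathcal M$ be the set of triples $(s,f,q)$ such that $(f,q)$ is stationary for $r_s$ and $\beta(f)\le1/4$. By Lemma \ref{boot}, $\mathcal M$ is open and closed in the set of all stationary discs. It consists of positive discs, it is invariant under $\operatorname{Aut}\Delta$, and it contains every stationary disc of the ball $D_0$.

\begin{lemma}\label{cpt}
For $\delta>0$, the normalized discs in $\mathcal M$ with $\operatorname{dist}(f(0),\partial D_s)\ge\delta$ form a compact set.
\end{lemma}

\begin{proof}
Rotating a normalized disc gives the Jacobi field $(i\zeta f',\,i\zeta q'-iq)$. By \eqref{J}, $I(i\zeta f')=1$. So \eqref{pos} gives $\|\sigma f'\|^2\le2$. On $\partial\Delta$ we have $1=q\cdot f'\le C|\sigma|^2|f'|$. Hence $\|1/\sigma\|\le C$ and $|\sigma(0)|\ge1/C$. These bounds hold for every normalized disc in $\mathcal M$.

Reparametrizing by $m$ replaces $\sigma$ by $(\sigma\circ m)/\sqrt{m'}$. Choose $m$ so that $m(0)$ minimizes $|\sigma(\zeta)|^2/(1-|\zeta|^2)$, and keep the same notation for the new disc. Then $\sigma'(0)=0$, so $\sigma-\sigma(0)=\Pi(\sigma\bar E)$ by \eqref{sig}. Differentiating along the circle, we get
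\[\|\sigma'\|\le C\varepsilon\|\sigma'\|+C\varepsilon\|\sigma f'\|.\]
Thus $\|\sigma'\|\le C\varepsilon$ and $\sup|\sigma-\sigma(0)|\le C\varepsilon$. For small $\varepsilon$ it follows that $|\sigma|\ge|\sigma(0)|/2$, and then $\|f'\|\le C/|\sigma(0)|$.

Let $\zeta_0=m^{-1}(0)$, so that $f(\zeta_0)$ is the original centre. Integrating $f'$ along a radius gives
\[\delta\le C(1-|\zeta_0|)^{1/2}/|\sigma(0)|.\]
This bounds $|\sigma(0)|$ from above and keeps $m$ in a compact subset of $\operatorname{Aut}\Delta$. So $\rho$ is bounded above and below, and $f$ and $q=\zeta|\sigma|^2\partial r_s(f)$ are bounded in $W^{1,2}(\partial\Delta)$. Hence they are bounded in $W^{1,4}(\Delta)$, and by boundary regularity in every $C^k$. A limit of such discs is again a normalized disc in $\mathcal M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Consider the map
\[\mathcal M\longrightarrow\{(s,x,p):0\le s\le1,\ x\in D_s,\ p\ne0\},\qquad(s,f,q)\mapsto(s,f(0),q(0)).\]
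It is a local diffeomorphism by Proposition \ref{disc}. It is proper by Lemma \ref{cpt}, since every disc is obtained from a normalized one by scaling $q$. So it is a covering of a connected space.

We count the sheets over $s=0$, $x=0$. There, $\zeta\bar\sigma$ and $\zeta\overline{\sigma f}$ extend holomorphically, so $\sigma$ and $\sigma f$ are polynomials of degree at most one. From $f(0)=0$ and $|f|=1$ on $\partial\Delta$, we see that $|\sigma|$ is constant on the circle. As $\sigma$ is outer, it is constant. Hence $f=\zeta u$ and $q=\rho\bar u$ with $|u|=1$. There is exactly one such disc with $q(0)=p$, so the covering is a diffeomorphism.

Take $s=1$. Proposition \ref{disc} now defines a real-analytic strongly convex dual norm $\Phi$ on all of $D$. By Proposition \ref{dual}, the corresponding metric $F$ is weakly K\"ahler with $K_F\equiv-4$. In particular $F\le k_D$. By \eqref{leaf} and \eqref{leg}, every $F$-unit vector is $f'(0)$ for a holomorphic disc $f:\Delta\to D$, so $k_D\le F$. Thus $F=k_D$. This metric is complete because $D$ is bounded and strongly pseudoconvex \cite{Gr}. The normalized disc $f=(0,\zeta)$, $q=(0,1)$ has $\beta(f)=0$, so $k_D(0;\partial_w)=1$.

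Suppose that $c_D(0;\partial_w)=1$. By Montel's theorem there is a holomorphic $h:D\to\Delta$ with $h_w(0)=1$. The average of $e^{-i\theta}h(z,e^{i\theta}w)$ over $\theta$ has the form $w\,g(z)$, where $g$ is holomorphic and
\[g(0)=1,\qquad|g|^2\,(1-|z|^2-\psi)\le1.\]
Restrict to the $z_1$-axis and write $g=1+g_1z_1+g_2z_1^2+\cdots$. The terms of first order give $g_1=0$. Those of second order give
\[2\re(g_2z_1^2)\le|z_1|^2+4\re z_1^2.\]
So $|2g_2-4|\le1$, and $|g_2|\ge3/2$.

On the other hand, $a\le\varepsilon$ on $|z_1|=1/2$. So $|g|\le M$ on $|z_1|\le1/2$, where $M^{-2}=1-(1+\varepsilon)/4$. Apply the Schwarz--Pick lemma at $0$ to the even part of $g(\zeta/2)/M$, viewed as a function of $\zeta^2$. It gives $|g_2|/(4M)\le1-M^{-2}$, that is, $|g_2|\le(1+\varepsilon)M$. As $\varepsilon\to0$ the right side tends to $2/\sqrt3<3/2$, a contradiction. Hence $c_D(0;\partial_w)<1$.
\end{proof}

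\end{document}
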